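\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A simple group with a tree that detects all Morse directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated simple group $G$ acting on an unbounded simplicial tree $T$ such that a quasi-geodesic in $G$ is Morse if and only if its parametrized image in $T$ is a quasi-geodesic. The Morse elements of $G$ are exactly the loxodromic ones, and $T$ is a universal recognizing space for stable subgroups. However, no element of $G$ is WPD for any action on a hyperbolic space. Thus an equivariant Morse detectability space does not force acylindrical hyperbolicity, which answers a question of Dru\c{t}u, Spriano and Zbinden. Every countable torsion-free group embeds in such a group $G$.
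\end{abstract}

\maketitle

\section*{Introduction}

Many groups act on a hyperbolic space which sees their Morse directions and nothing else: a quasi-geodesic in the group is Morse precisely if the orbit map sends it to a quasi-geodesic. We then say that the space \emph{detects all Morse directions} (see Definition \ref{def:detect}). The model case is the action of a mapping class group on the curve graph. Such spaces are now available for hierarchically hyperbolic groups \cite{ABD}, CAT(0) groups \cite{PSZ} and Coxeter groups \cite{CCT}; see also \cite{DSZ26}. Zbinden's contraction space \cite{Z} and a construction of Petyt--Zalloum \cite{PZ} provide one for every group acting geometrically on a Morse-dichotomous space, that is, a space whose Morse geodesics are uniformly strongly contracting.

In all these settings, a group which has a Morse element and is not virtually cyclic turns out to be acylindrically hyperbolic. There is a natural reason to expect this. If an element fails to be WPD, then long pieces of its axis have far-away translates in the group with nearly the same image in the hyperbolic space, and this looks like the opposite of being Morse. Dru\c{t}u, Spriano and Zbinden ask whether detection alone is enough \cite[Question A.32]{DSZ25}: is a Morse local-to-global group with an equivariant Morse detectability space acylindrically hyperbolic? Virtually cyclic groups and groups without Morse rays have to be excluded for trivial reasons.

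In this paper we show that the answer is no, even if the hyperbolic space is a simplicial tree.

\begin{thmintro}\label{intro:main}
Every countable torsion-free group embeds in a finitely generated torsion-free group $G$ with the following properties.
\begin{enumerate}
\item $G$ acts with one orbit of edges on an unbounded simplicial tree $T$ which detects all Morse directions.
\item $G$ is simple. In particular, $G$ is not acylindrically hyperbolic.
\end{enumerate}
\end{thmintro}

The last assertion holds because acylindrically hyperbolic groups are SQ-universal \cite{DGO, O}. By \cite[Theorem 1.2]{O}, no element of $G$ is WPD for any action on a hyperbolic space. It follows from \cite[Theorem 3]{Z} that every geodesic space on which $G$ acts geometrically has bounded contraction space, since a cobounded action on an unbounded hyperbolic space has a loxodromic element.

Apart from the WPD property, the tree $T$ describes Morse elements and stable subgroups as well as one could hope. In the language of \cite{BCKMT}, it is a universal recognizing space.

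\begin{thmintro}\label{intro:stable}
Let $G$ and $T$ be as in Theorem \ref{intro:main}. An element of $G$ is Morse if and only if it is loxodromic on $T$. For a finitely generated subgroup $K\leq G$ the following are equivalent:
\begin{enumerate}
\item $K$ is stable,
\item the orbit map $K\to T$ is a quasi-isometric embedding,
\item $K$ acts freely on $T$.
\end{enumerate}
\end{thmintro}

The Morse boundary does not distinguish our groups from acylindrically hyperbolic ones either; compare \cite[Question 1]{AZ}.

\begin{thmintro}\label{intro:boundary}
The groups $G$ constructed for Theorem \ref{intro:main} are Morse local-to-global, and their Morse boundary is homeomorphic to that of $\Z^2*\Z$.
\end{thmintro}

The next result describes how the action on $T$ fails to be acylindrical. Both parts are used in the proof of simplicity.

\begin{thmintro}\label{intro:structure}
The action $G\curvearrowright T$ constructed for Theorem \ref{intro:main} has the following properties.
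\begin{enumerate}
\item Every finite geodesic of $T$ has infinite pointwise stabilizer.
\item Every non-trivial element of $G$ has bounded fixed set.
\end{enumerate}
\end{thmintro}

Our groups are given by infinite presentations. We do not know whether there is a finitely presented example.

\subsection*{Construction of the group} The group $G$ is an amalgam $A*_CB$ over a free group of infinite rank, and $T$ is its Bass--Serre tree. Three requirements have to be reconciled.

First, long Morse geodesics must not return to a vertex group. Since each non-trivial element of $C$ should have bounded fixed set, we do not achieve this with central elements. Instead, $A$ and $B$ are ascending unions of wreath products, each malnormal in the next. Second, every segment of $T$ should be fixed by an element of infinite order. For this we insert a free product between consecutive wreath products and use it to add a \emph{chain} of generators to $C$, which are conjugate to one another along the segment. Third, $G$ should be finitely generated although $A$ and $B$ are not. For this we identify words in the new generators of $A$ with very long words in the old generators of $B$, and conversely.

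The last step makes the construction lacunary. The elements introduced to fix segments of length $n$ are so long compared to $n$ that they create no efficient detours around a geodesic making linear progress in $T$.

\subsection*{On earlier work} The closest result is due to Abbott and Zbinden \cite{AZ}, who construct a Morse local-to-global group with a Morse element which is neither virtually cyclic nor acylindrically hyperbolic. They do so by arranging that no element is loxodromic in any action on a hyperbolic space. Their group therefore has no equivariant detecting space, and their obstruction is not available to us.

Minasyan and Osin \cite{MO} show that a non-elementary action on a tree in which some segment has finite pointwise stabilizer yields acylindrical hyperbolicity. So Theorem \ref{intro:structure}(1) is forced on any example. Simple amalgams go back to Camm \cite{Camm}, and the use of widely separated scales to produce unusual groups with Morse elements goes back to Olshanskii, Osin and Sapir \cite{OOS}. Deducing the Morse property from recurrence follows Aougab, Durham and Taylor \cite{ADT}. Lemma \ref{lem:closed} is a variation on the observation of Dru\c{t}u and Sapir \cite{DS} that laws obstruct cut-points in asymptotic cones.

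\subsection*{Outline} Section \ref{sec:prelim} contains background on Morse geodesics and amalgams. In Section \ref{sec:construction} we construct $G$. In Section \ref{sec:action} we prove Theorem \ref{intro:structure} and show that $G$ is simple. In Section \ref{sec:morse} we show that $T$ detects all Morse directions, which completes the proof of Theorem \ref{intro:main}. The two key steps there are Lemma \ref{lem:closed} and Lemma \ref{lem:ladder}. Theorems \ref{intro:stable} and \ref{intro:boundary} are proved in Section \ref{sec:stable}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} In this section, $G$ is a group with a finite generating set $S$. We write $\Gamma$ for the Cayley graph, $d$ for its metric and $\abs{g}=d(1,g)$.

\subsection{Morse quasi-geodesics}

A map $\gamma$ from an interval to a metric space is a \emph{$Q$--quasi-geodesic} if $\abs{t-s}/Q-Q\leq d(\gamma(s),\gamma(t))\leq Q\abs{t-s}+Q$ for all $s,t$.

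\begin{defn}[Morse]
Let $M$ be a non-decreasing function. A quasi-geodesic $\gamma$ is \emph{$M$--Morse} if, for all $Q$, $s$ and $t$, every $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies in the $M(Q)$--neighbourhood of $\gamma[s,t]$. An element $g\in G$ is \emph{Morse} if $n\mapsto g^n$ is a Morse quasi-geodesic. A finitely generated subgroup is \emph{stable} if it is undistorted and the geodesics of $\Gamma$ between its elements are $M$--Morse for a common $M$.
\end{defn}

We use the following standard facts; see \cite[Section 2]{Cordes}. A geodesic with endpoints on a Morse quasi-geodesic is Morse. A quasi-geodesic at finite Hausdorff distance from a Morse quasi-geodesic is Morse. If two sides of a geodesic triangle are Morse, then so is the third. In each case the new gauge depends only on the given gauges and constants.

We also need the following characterization. It originates in \cite[Proposition 3.24]{DMS}; for the quantitative statement see \cite{ADT} and \cite[Theorem 2.2]{CM}.

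\begin{lemma}[Recurrence]\label{lem:recurrence}
Let $\gamma$ be an edge path in $\Gamma$ which is a $Q$--quasi-geodesic. Then $\gamma$ is Morse if and only if for every $K\geq 1$ there is $r\geq 0$ with the following property. If $x,y\in\gamma$ and $\omega$ is a path from $x$ to $y$ of length at most $Kd(x,y)$, then some point $z$ of $\gamma$ between $x$ and $y$ satisfies
\[
d(z,\omega)\leq r\qquad\text{and}\qquad d(z,x),\,d(z,y)\geq d(x,y)/3.
\]
Given $Q$, the Morse gauge and the function $K\mapsto r$ can be bounded in terms of each other.
\end{lemma}

\begin{defn}\label{def:detect}
Let $G$ act by isometries on a hyperbolic space $Y$, with orbit map $\pi:G\to Y$. We say that $Y$ \emph{detects all Morse directions} if the following hold for every $Q$--quasi-geodesic $\gamma$ in $G$.
\begin{enumerate}
\item If $\gamma$ is $M$--Morse, then $\pi\circ\gamma$ is a $Q'$--quasi-geodesic, where $Q'$ depends only on $Q$ and $M$.
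\item If $\pi\circ\gamma$ is a $Q'$--quasi-geodesic, then $\gamma$ is $M$--Morse, where $M$ depends only on $Q$ and $Q'$.
\end{enumerate}
\end{defn}

This is Morse detectability in the sense of Russell, Spriano and Tran \cite{RST}, with the extra requirement that $\pi$ is an orbit map. They show that Morse detectability implies the Morse local-to-global property.

\subsection{Amalgams}

Suppose that $G=A*_CB$ and $S\subset A\cup B$. Let $T$ be the Bass--Serre tree and let $e_0$ be the edge with stabilizer $C$ joining the vertices with stabilizers $A$ and $B$. We identify edges with their midpoints and put $\pi(g)=ge_0$. Every $g\notin C$ has a \emph{reduced form} $g=\tau_1\cdots\tau_k$, whose syllables $\tau_i$ lie alternately in $A\setminus C$ and $B\setminus C$. Here $k=d_T(e_0,ge_0)\leq\abs{g}$.

\begin{lemma}\label{lem:crossing}
Let $\omega$ be an edge path in $\Gamma$ from $x$ to $y$, and let $f_0,\dots,f_p$ be the consecutive edges of the geodesic from $\pi(x)$ to $\pi(y)$. Then $\omega$ passes, in this order, through vertices $x_0,\dots,x_p$ with $\pi(x_i)=f_i$.
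\end{lemma}

\begin{proof}
Consecutive vertices of $\omega$ are sent to edges sharing a vertex. Such a sequence of edges cannot get past $f_i$ without using it. Let $x_i$ be the first vertex of $\omega$ sent to $f_i$.
\end{proof}

\section{Construction -- the amalgam}\label{sec:construction}

\textbf{Notation:} Fix an infinite, finitely generated, torsion-free group $H$. Every countable torsion-free group embeds in such a group \cite{HNN}, and $G$ will contain $H$.

\subsection{The vertex groups}

Let $A_0=H$. For $m\geq 1$ let $\langle q_m\rangle$ be infinite cyclic and put
\[
U_m=A_{m-1}*\langle q_m\rangle,\qquad L_m=\bigoplus_{U_m}\Z,\qquad A_m=L_m\rtimes U_m=\Z\wr U_m .
\]
Let $l_m\in L_m$ generate the summand indexed by the identity, and let $\rho_m:A_m\to U_m$ be the projection. Note that $\rho_m$ is the identity on $A_{m-1}$. The group $A_m$ is torsion-free and is generated by $A_{m-1}$, $q_m$ and $l_m$. Put $A=\bigcup_m A_m$.

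\begin{lemma}\label{lem:malnormal}
If $g\in A_m\setminus L_m$ and $1\neq\lambda\in L_m$, then $g\lambda g^{-1}\neq\lambda^{\pm1}$. Moreover, $A_m$ is malnormal in $A$.
\end{lemma}

\begin{proof}
Conjugation by $g$ translates the support of $\lambda$ by $\rho_m(g)$. This element has infinite order, so it preserves no non-empty finite subset of $U_m$. This proves the first statement.

If $1\neq w\in U_m$, $\lambda\in L_m$ and $\lambda^{-1}w\lambda\in U_m$, then applying $\rho_m$ gives $\lambda^{-1}w\lambda=w$, and so $\lambda=1$. Hence $U_m$ is malnormal in $A_m$. The second statement follows because free factors are malnormal and malnormality is transitive.
\end{proof}

Let $B=\bigcup_m B_m$ be a second copy of $A$. We write $q_m'$, $l_m'$ and $L_m'$ for the copies of $q_m$, $l_m$ and $L_m$. Everything we say about $A$ applies equally to $B$.

\subsection{Markings}

Let $C$ be a free group with basis $\mc S$. We call the elements of $\mc S$ \emph{letters} and the elements of $\mc S^{\pm1}$ \emph{oriented letters}.

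\begin{defn}[Marking]
A \emph{marking} of $\mc S$ in $A$ assigns to each letter $s$ a \emph{level} $m\geq1$, an integer \emph{exponent} $e_s\geq 1$, two \emph{coefficients} $a_s,a_{s^{-1}}\in A_{m-1}$ and an element $\lambda_s\in\{1,l_m\}$. It defines a homomorphism $\alpha:C\to A$ by
\[
\alpha(s)=\lambda_s\,a_s\,q_m^{e_s}\,a_{s^{-1}}^{-1}.
\]
Let $D_m\leq C$ be generated by the letters of level at most $m$, so that $D_0=1$. The marking is \emph{admissible} if the following hold for all $m\geq1$.
\begin{itemize}
\item[(M1)] The cosets $\alpha(D_{m-1})a_t$, where $t$ ranges over the oriented letters of level $m$, are pairwise distinct.
\item[(M2)] No three letters of level $m$ have the same exponent.
\end{itemize}
Two distinct letters with the same level and the same exponent are called \emph{partners}.
\end{defn}

Put $e_{s^{-1}}=-e_s$. Then $\rho_m\alpha(t)=a_tq_m^{e_t}a_{t^{-1}}^{-1}$ for every oriented letter $t$ of level $m$. Let $c\in D_m\setminus D_{m-1}$ have reduced word $c=d_0t_1d_1\cdots t_kd_k$, where the $t_i$ are oriented letters of level $m$ and $d_i\in D_{m-1}$. Then
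\begin{equation}\label{eq:normal}
\rho_m\alpha(c)=w_0\,q_m^{e_{t_1}}\,w_1\cdots q_m^{e_{t_k}}\,w_k,
\end{equation}
where $w_0=\alpha(d_0)a_{t_1}$, $w_k=a_{t_k^{-1}}^{-1}\alpha(d_k)$ and $w_i=a_{t_i^{-1}}^{-1}\alpha(d_i)a_{t_{i+1}}$ for $0<i<k$. All the $w_i$ lie in $A_{m-1}$.

\begin{lemma}\label{lem:normal}
For an admissible marking and $m\geq1$ the following hold.
\begin{enumerate}
\item In \eqref{eq:normal} we have $w_i\neq1$ for $0<i<k$. Thus \eqref{eq:normal} is a normal form in the free product $U_m$, and $\rho_m\alpha(c)\notin A_{m-1}$.
\item The map $\rho_m\alpha$ is injective on $D_m$. In particular, $\alpha$ is injective.
\item We have $\alpha^{-1}(A_m)=D_m$.
\item A coset $\alpha(D_m)g$ meets each coset of $L_m$ in $A_m$ in at most one element.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by induction on $m$. If $w_i=1$, then $\alpha(d_i)a_{t_{i+1}}=a_{t_i^{-1}}$. By (M1) we get $t_{i+1}=t_i^{-1}$, hence $\alpha(d_i)=1$, and hence $d_i=1$ by induction. This is impossible in a reduced word, which proves (1). Together with the injectivity of $\alpha$ on $D_{m-1}$, this gives (2).

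If $c\in D_j\setminus D_{j-1}$ with $j>m$, then $\alpha(c)\notin A_{j-1}$ by (1). This proves (3). Finally, (2) shows that $\alpha(D_m)$ meets the normal subgroup $L_m$ trivially, which gives (4).
\end{proof}

\subsection{The inductive construction}\label{subsec:induction}

We define a set of letters $\mc S=\bigsqcup_{n\geq1}\mc S_n$ with admissible markings in $A$ and in $B$, which give embeddings $\alpha:C\to A$ and $\beta:C\to B$. We refer to $A$ and $B$ as the two \emph{sides}, and speak of $A$--levels, $B$--partners and so on. The notation $D_m$ refers to the side under discussion.

The set $\mc S_n$ of letters of \emph{stage} $n$ will be finite. Each of its letters will have level $n$ on one side, and level $n$ or $n-1$ on the other. Let $C_n$ be generated by the letters of stage at most $n$, and put
\[
G_n=A_n*_{C_n}B_n,\qquad G=A*_CB.
\]
Let $S=S_A\sqcup S_B$, where $S_A$ and $S_B$ are finite generating sets of $A_1$ and $B_1$. We will ensure that $S$ generates every $G_n$. Unless stated otherwise, $\lambda_s=1$.

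Stage $1$ consists of one letter. On both sides it has level $1$, exponent $1$ and two distinct coefficients in $H$. Now let $n\geq2$ and suppose that the stages before $n$ have been defined.

\medskip
\noindent\textbf{Step 1: the scale.} Write $q=q_{n-1}$ and $l=l_{n-1}$. The $2^k$ elements $\prod_{i=0}^{k-1}q^il^{\epsilon_i}q^{-i}$ with $\epsilon_i\in\{0,1\}$ are distinct, lie in $L_{n-1}$ and have length $O(k)$ in $G_{n-1}$. So we can choose an integer $\ell_{n-1}\geq 4^{n+1}$, larger than all previous scales, such that
\begin{equation}\label{eq:lamps}
\begin{gathered}
\text{each of $L_{n-1}$ and $L_{n-1}'$ has at least $(n-1)(\ell_{n-1}+1)^2$ elements}\\
\text{of length at most $\ell_{n-1}/20$ in $G_{n-1}$.}
\end{gathered}
\end{equation}
Fix a reduced form for each element of $G_{n-1}\setminus C_{n-1}$ of length at most $\ell_{n-1}$. Let $F_A\subset A_{n-1}$ and $F_B\subset B_{n-1}$ be the finite sets of syllables which occur.

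\medskip
\noindent\textbf{Step 2: the transport letters.} Introduce four letters $y_1,y_2,y_1',y_2'$. Give $y_1$ and $y_2$ the $A$--level $n-1$. Choose their exponents to be distinct, larger than all exponents used so far, and larger than the absolute value of every exponent of $q_{n-1}$ in the normal form of an element of $\rho_{n-1}(F_A)$. Choose their coefficients so that (M1) holds. This is possible by Lemma \ref{lem:normal}(4) if $n>2$, and because $H$ is infinite if $n=2$. Mark $y_1'$ and $y_2'$ in $B$ in the same way.

No further letter will receive a level less than $n$, so the groups $D_{n-1}$ are now final. We have
\begin{equation}\label{eq:avoid}
F_A\cap\alpha(D_{n-1})=\emptyset,\qquad F_B\cap\beta(D_{n-1})=\emptyset .
\end{equation}
Indeed, suppose that $c\in D_{n-1}$ and $\alpha(c)\in F_A$. By Lemma \ref{lem:normal}(1) and the choice of exponents, $c$ involves neither $y_1$ nor $y_2$. So $c\in C_{n-1}$, contrary to the definition of a reduced form.

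All remaining markings in this stage have level $n$. We choose their coefficients one after another so that (M1) holds. By Lemma \ref{lem:normal}(4), each such choice can be made inside any given infinite subset of a coset of $L_{n-1}$, or of $L'_{n-1}$ on the side $B$.

Mark $y_1'$ and $y_2'$ in $A$ with level $n$, with exponents $1$ and $2$, and with $\lambda_{y_1'}=1$ and $\lambda_{y_2'}=l_n$. Mark $y_1$ and $y_2$ in $B$ in the same way.

\medskip
\noindent\textbf{Step 3: the chains.} For each $g\in G_{n-1}\setminus C_{n-1}$ of length at most $n$, let $g=\tau_1\cdots\tau_k$ be the reduced form fixed in Step 1. Note that $k\leq n$. Introduce a \emph{chain} of new letters $s_0,\dots,s_k$, of level $n$ on both sides.

If $\tau_i\in F_A$, make $s_{i-1}$ and $s_i$ into $A$--partners, with coefficients related by $a_{s_i^{\pm1}}=\tau_i^{-1}a_{s_{i-1}^{\pm1}}$. If $\tau_i\in F_B$, do the same in $B$. In both cases the relation
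\begin{equation}\label{eq:chain}
s_i=\tau_i^{-1}s_{i-1}\tau_i
\end{equation}
holds in $G_n$. As the $\tau_i$ alternate between the sides, each letter gets at most one partner on each side. The letters $s_0$ and $s_k$ each have one side on which they get no partner.

These conditions are compatible with (M1). The cosets $\alpha(D_{n-1})a$ and $\alpha(D_{n-1})\tau_i^{-1}a$ are distinct by \eqref{eq:avoid}. By Lemma \ref{lem:normal}(4), both differ from all cosets used before for all but finitely many $a\in L_{n-1}$.

\medskip
\noindent\textbf{Step 4: the letters for simplicity.} Choose a non-trivial element $\hat c_n\in C_{n-1}$. Using a diagonal enumeration, we make these choices so that every non-trivial element of $C$ equals $\hat c_n$ for some $n$. Let $\Lambda\leq L_{n-1}$ and $\Lambda'\leq L_{n-1}'$ be generated by the commutators $[\alpha(\hat c_n),l_{n-1}]$ and $[\beta(\hat c_n),l'_{n-1}]$. They are infinite by Lemma \ref{lem:malnormal} and Lemma \ref{lem:normal}(2).

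Introduce two letters $z_1,z_2$, and one letter $z_x$ for each $x\in S$, all of level $n$ on both sides. The $A$-- and $B$--exponents of $z_1$ are $3$ and $4$, and those of $z_2$ are $4$ and $5$. Choose all coefficients of these letters in $\Lambda$ or $\Lambda'$, with the following exception. For $x\in S_A$, the left coefficient of $z_x$ in $A$ is chosen in $x\Lambda$. For $x\in S_B$, the left coefficient of $z_x$ in $B$ is chosen in $x\Lambda'$.

All exponents left unspecified in Steps 3 and 4 are chosen to be at least $6$ and pairwise distinct, apart from the prescribed partners. This completes stage $n$.

\medskip
The subgroup of $G_n$ generated by $S$ contains the image of $G_{n-1}$, and hence $A_{n-1}$ and $B_{n-1}$. So it contains the four transport letters. From their markings of level $n$ we see that it contains $q_n$ and $q_n'$, and then $l_n$ and $l_n'$. Thus $S$ generates $G_n$, and the induction continues.

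It follows that $S$ generates $G$. The group $G$ contains $H$, and it is torsion-free because $A$ and $B$ are. From now on we view $C$, $A$ and $B$ as subgroups of $G$, and $T$ is the Bass--Serre tree. By Lemma \ref{lem:normal}, $C$ has infinite index in $A$ and $B$, so every vertex of $T$ has infinite valence.

\begin{lemma}\label{lem:ball}
Let $g\in G$ with $\abs{g}\leq\ell_n$. If $g$ lies in $A$, $B$ or $C$, then it lies in $A_n$, $B_n$ or $C_n$ respectively.
\end{lemma}

\begin{proof}
Lift $g$ to an element of $G_n$ of length at most $\ell_n$. Either the lift lies in $C_n$, or it has a reduced form fixed in Step 1 of stage $n+1$. By \eqref{eq:avoid} and Lemma \ref{lem:normal}(3), this form is still reduced in $G$. In the second case we therefore have $g\notin C$. If moreover $g$ lies in $A$ or $B$, then the form consists of one syllable, which lies in $A_n$ or $B_n$ respectively.
\end{proof}

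\section{The action on the tree}\label{sec:action}

\subsection{Passing through a vertex}

The next two lemmas say that a letter of top level can only pass through a vertex of $T$ by turning into its partner. The \emph{cyclic word} of an element of $C$ is its cyclic reduction, taken up to cyclic permutation.

\begin{lemma}\label{lem:conjugate}
Let $c,c'\in C$ be non-trivial and let $u\in A\setminus C$ satisfy $u^{-1}cu=c'$. Let $m$ be the largest $A$--level in the cyclic word of $c$. Then every letter of $A$--level $m$ in the cyclic word of $c$ has an $A$--partner, which occurs in the cyclic word of $c'$.
\end{lemma}

\begin{proof}
Conjugating $c$ and $c'$ in $C$ replaces $u$ by an element of $CuC\subset A\setminus C$. So we may assume that $c=t_1d_1\cdots t_kd_k$ is cyclically reduced, where the $t_i$ are oriented letters of level $m$, $d_i\in D_{m-1}$, and $t_1$ is the occurrence we are interested in. Similarly, let $c'=t_1'd_1'\cdots t'_{k'}d'_{k'}$ be cyclically reduced, with largest level $m'$.

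By Lemma \ref{lem:normal}(1), applied to $c^2$, we have $\rho_m(c)=a_{t_1}Xa_{t_1}^{-1}$, where
\[
X=q_m^{e_{t_1}}w_1\cdots q_m^{e_{t_k}}w_k,\qquad w_1,\dots,w_k\in A_{m-1}\setminus\{1\}.
\]
In particular, $\rho_m(c)$ is not conjugate into $A_{m-1}$ in $U_m$. By Lemma \ref{lem:malnormal} we have $u\in A_{\max(m,m')}$. Hence $m'<m$ is impossible, and by symmetry $m'=m$.

Write $\rho_m(c')=a_{t_1'}X'a_{t_1'}^{-1}$ in the same way. Then $X=h^{-1}X'h$, where $h=a_{t_1'}^{-1}\rho_m(u)^{-1}a_{t_1}$. Consider the Bass--Serre tree of the free product $U_m$, whose edge stabilizers are trivial. The axes of $X$ and $X'$ cross the base edge in the same direction, and $h$ maps the first axis to the second. Therefore
\[
h=(X')^j\,q_m^{e_{t_1'}}w_1'\cdots q_m^{e_{t_i'}}w_i'
\]
for some $j\in\Z$ and $0\leq i<k'$, and $X$ is the corresponding cyclic permutation of $X'$.

Put $f=(c')^jt_1'd_1'\cdots t_i'd_i'$. Replace $c'$ by $f^{-1}c'f$ and $u$ by $uf$, and renumber the letters of $c'$. We now have
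\[
e_{t_1}=e_{t_1'}\qquad\text{and}\qquad\rho_m(u)=a_{t_1}a_{t_1'}^{-1}.
\]
Suppose that $t_1=t_1'$. Then $u\in L_m$, so $\rho_m(c)=\rho_m(c')$, and $c=c'$ by Lemma \ref{lem:normal}(2). Thus $u$ commutes with $c\notin L_m$. Lemma \ref{lem:malnormal} gives $u=1$, a contradiction. So $t_1$ and $t_1'$ are distinct and have the same signed exponent, which means that their underlying letters are partners.
\end{proof}

\begin{lemma}\label{lem:twosided}
Let $c,c'\in C_n$ and $u,v\in A_{n-1}$ satisfy $u\notin C$ and $u^{-1}cv=c'$. Then every letter of $A$--level $n$ in the reduced word of $c$ has an $A$--partner, which occurs in the reduced word of $c'$.
\end{lemma}

\begin{proof}
We have $u^{-1}\rho_n(c)v=\rho_n(c')$. Write $c=d_0t_1d_1\cdots t_kd_k$ and $c'=d_0't_1'd_1'\cdots t'_{k'}d'_{k'}$ as in \eqref{eq:normal}, with $m=n$. Uniqueness of normal forms in $U_n$ gives $k=k'$ and, for each $i$,
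\[
e_{t_i}=e_{t_i'}\qquad\text{and}\qquad u^{-1}\rho_n(d_0t_1\cdots d_{i-1})\,a_{t_i}=\rho_n(d_0't_1'\cdots d_{i-1}')\,a_{t_i'}.
\]
If $t_i=t_i'$, then $u\in\rho_n(D_n)\cap A_{n-1}$. This intersection is $D_{n-1}$ by Lemma \ref{lem:normal}(1), contradicting $u\notin C$. So the underlying letters of $t_i$ and $t_i'$ are partners.
\end{proof}

To iterate these lemmas we use the following property of the construction.

\begin{lemma}\label{lem:propagate}
Let $W_0,\dots,W_p$ be sets of letters, and assign to the pairs $\{i-1,i\}$ the sides $A$ and $B$ alternately. Suppose that the following hold for $0<i<p$.
\begin{enumerate}
\item All letters in $W_i$ have stage at most $n$.
\item For $j=i\pm1$, every letter in $W_i$ which has level $n$ on the side of $\{i,j\}$ has a partner on that side, and this partner lies in $W_j$.
\end{enumerate}
If some $W_i$ with $0<i<p$ contains a letter of stage $n$, then so does $W_0$, and $p\leq n$.
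\end{lemma}

\begin{proof}
Let $s\in W_i$ have stage $n$. It has level $n$ on at least one side, so it has a partner by (2). Only letters in chains have partners. Hence $s$ belongs to a chain of stage $n$, all of whose letters have level $n$ on both sides. Applying (2) repeatedly, we find letters of this chain in $W_0,\dots,W_p$ such that consecutive ones are alternately $A$--partners and $B$--partners. Such a sequence moves monotonically along the chain. The chain has at most $n+1$ letters, so $p\leq n$.
\end{proof}

\begin{prop}\label{prop:fixed}
If a non-trivial element $c\in C_n$ fixes an edge $e$ of $T$, then $d_T(e_0,e)\leq n$.
\end{prop}

\begin{proof}
We may assume that $p=d_T(e_0,e)\geq2$. Write $e=\tau_1\cdots\tau_pe_0$ with a reduced form. As $c$ fixes the geodesic from $e_0$ to $e$, the elements $c_0=c$ and $c_i=\tau_i^{-1}c_{i-1}\tau_i$ all lie in $C$. Let $W_i$ be the set of letters in the cyclic word of $c_i$, and let $\nu$ be the largest stage occurring in $W_1,\dots,W_{p-1}$. All letters in these sets have levels at most $\nu$. So Lemma \ref{lem:conjugate} shows that Lemma \ref{lem:propagate} applies with $\nu$ in place of $n$. Hence $p\leq\nu$, and $W_0$ contains a letter of stage $\nu$, which gives $\nu\leq n$.
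\end{proof}

\begin{prop}\label{prop:descent}
Let $p>n\geq 2$ and let $c_0,\dots,c_p\in C_n$ satisfy $c_i=u_i^{-1}c_{i-1}v_i$, where the pairs $u_i,v_i$ lie alternately in $A_{n-1}\setminus C$ and $B_{n-1}\setminus C$. Then $c_1,\dots,c_{p-1}\in C_{n-1}$.
\end{prop}

\begin{proof}
Let $W_i$ be the set of letters in the reduced word of $c_i$. By Lemma \ref{lem:twosided}, the hypotheses of Lemma \ref{lem:propagate} hold. Since $p>n$, none of $W_1,\dots,W_{p-1}$ contains a letter of stage $n$.
\end{proof}

\subsection{Stabilizers and simplicity}

\begin{proof}[Proof of Theorem \ref{intro:structure}]
(1) As $G$ is transitive on edges and $C$ is infinite, it suffices to show that $C\cap gCg^{-1}$ is infinite for each $g\in G\setminus C$. Let $n\geq\max(2,\abs{g})$. Then $g$ lifts to an element of $G_{n-1}\setminus C_{n-1}$ of length at most $n$. Let $s_0,\dots,s_k$ be its chain. By \eqref{eq:chain}, the element $s_0=gs_kg^{-1}$ lies in $C\cap gCg^{-1}$, and it has infinite order.

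(2) A non-trivial element which fixes an edge is conjugate into some $C_n$, so Proposition \ref{prop:fixed} applies. Any other element fixes at most one vertex.
\end{proof}

\begin{prop}\label{prop:simple}
The group $G$ is simple.
\end{prop}

\begin{proof}
Let $N$ be a non-trivial normal subgroup. We first show that $N\cap C\neq1$. Suppose otherwise. If $N$ contains a non-trivial elliptic element, then by normality and symmetry we may assume that it contains some $a\in A\setminus C$. For $b\in B\setminus C$, the element $abab^{-1}\in N$ is then loxodromic. So in any case $N$ contains a loxodromic element $g$.

By Theorem \ref{intro:structure}(1), some $c\neq1$ fixes both $e_0$ and $g^{-1}e_0$. Then $c^{-1}gcg^{-1}$ lies in $N$ and fixes $e_0$, so it is trivial. Hence $c$ commutes with $g$ and fixes $g^ke_0$ for all $k$. This contradicts Theorem \ref{intro:structure}(2).

Thus $\hat c_n\in N$ for some $n$, and $N$ contains the subgroups $\Lambda$ and $\Lambda'$ from Step 4 of stage $n$. In $G/N$, the relations $\alpha(z_1)=\beta(z_1)$ and $\alpha(z_2)=\beta(z_2)$ become
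\[
q_n^3=(q_n')^4\qquad\text{and}\qquad q_n^4=(q_n')^5.
\]
They give $q_n=q_n'$, and then $q_n=q_n'=1$. For each $x\in S$, the relation $\alpha(z_x)=\beta(z_x)$ now becomes $x=1$. Therefore $N=G$.
\end{proof}

\section{Detecting Morse directions}\label{sec:morse}

\subsection{Morse geodesics make progress in the tree}

Call a geodesic between vertices $x,y$ of $\Gamma$ \emph{returning} if the edges $\pi(x)$ and $\pi(y)$ have a common vertex. Equivalently, $x^{-1}y\in A\cup B$. Lemma \ref{lem:ball} only controls the vertex groups at the sparse scales $\ell_n$. The next lemma shows that these scales are enough.

\begin{lemma}\label{lem:scales}
Let $\ell\geq1$. A returning geodesic of length greater than $\ell$ has a returning subsegment with length in $(\ell/2,\ell]$.
\end{lemma}

\begin{proof}
It suffices to show that a returning geodesic $\gamma:[0,k]\to\Gamma$ with $k\geq2$ has a proper returning subsegment of length at least $k/2$. Let $v$ be a common vertex of $\pi\gamma(0)$ and $\pi\gamma(k)$. If $\pi\gamma(i)$ contains $v$ for some $0<i<k$, then $\gamma[0,i]$ and $\gamma[i,k]$ are both returning, and we are done.

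Otherwise the edges $\pi\gamma(1),\dots,\pi\gamma(k-1)$ lie in one component of $T\setminus\{v\}$. Then both $\pi\gamma(0)$ and $\pi\gamma(k)$ are the edge leading from $v$ into this component. So $\gamma[0,k-1]$ is returning.
\end{proof}

\begin{lemma}\label{lem:closed}
For every $M$ there is $L$ such that every returning $M$--Morse geodesic has length at most $L$.
\end{lemma}

\begin{proof}
Let $r$ be given by Lemma \ref{lem:recurrence} for $M$--Morse geodesics and $K=4$. Let $b$ be the number of elements of $G$ of length at most $r+1$. Choose $n>3b$ with $\ell_n>15r$. We show that $L=\ell_n$ works.

Suppose not. By Lemma \ref{lem:scales} there is a returning $M$--Morse geodesic $\gamma$ of length $\ell\in(\ell_n/2,\ell_n]$. After translating, it runs from $1$ to an element $v$ of $A$ or $B$, say of $A$. By Lemma \ref{lem:ball} we have $v\in A_n$.

Let $h\in L_n$ with $\abs{h}\leq\ell/10$, and put $h'=vhv^{-1}$. Since $L_n$ is an abelian normal subgroup of $A_n$, we have $hh'=h'h$. Consider the path $\omega$ through the points
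\[
1,\quad h,\quad hv,\quad hvh,\quad hh',\quad h',\quad vh,\quad v,
\]
whose second, fourth and sixth pieces are $h\gamma$, the reverse of $hh'\gamma$, and $h'\gamma$. The other four pieces are geodesics of length $\abs{h}$, which we call short. The length of $\omega$ is at most $4\ell$. So some point $z\in\gamma$ satisfies $d(z,\omega)\leq r$ and
\[
\ell/3\leq d(z,1),\,d(z,v)\leq2\ell/3 .
\]

The first and last short pieces lie within $\abs{h}$ of $1$ and $v$ respectively. Since $d(h,hv)=\ell$, the short piece from $hv$ to $hvh$ has distance at least $\ell-2\abs{h}$ from $1$. Since $d(h',vh)=\ell$, the short piece from $hh'$ to $h'$ has distance at least $\ell-2\abs{h}$ from $v$. So every short piece has distance at least $\ell/3-2\abs{h}\geq2\ell/15>r$ from $z$. It follows that one of $h$, $h'$ and $hh'$ belongs to the set
\[
E=\{g\in G: d(\gamma,g\gamma)\leq r\}.
\]
Each element of $E$ sends a vertex of $\gamma$ to within $r+1$ of a vertex of $\gamma$. Hence $E$ has at most $b(\ell+1)^2$ elements.

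The maps $h\mapsto h$, $h\mapsto h'$ and $h\mapsto hh'$ are injective endomorphisms of $L_n$. For the last one, this follows from Lemma \ref{lem:malnormal} if $v\notin L_n$, and from $hh'=h^2$ if $v\in L_n$. So $L_n$ has at most $3b(\ell_n+1)^2$ elements of length at most $\ell_n/20$ in $G$.

On the other hand, the map $G_n\to G$ is injective on $L_n$ and does not increase length. By \eqref{eq:lamps}, there are at least $n(\ell_n+1)^2$ such elements. This contradicts $n>3b$.
\end{proof}

\begin{prop}\label{prop:forward}
Condition (1) of Definition \ref{def:detect} holds for $G\curvearrowright T$.
\end{prop}

\begin{proof}
Let $x,y\in G$ lie on an $M$--Morse $Q$--quasi-geodesic. A geodesic $[x,y]$ is $M'$--Morse, where $M'$ depends only on $M$ and $Q$. Let $L$ be given by Lemma \ref{lem:closed} for $M'$. By Lemma \ref{lem:crossing}, $[x,y]$ is a concatenation of at most $d_T(\pi(x),\pi(y))+1$ returning subsegments. Therefore
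\[
d(x,y)/L-1\leq d_T(\pi(x),\pi(y))\leq d(x,y).\qedhere
\]
\end{proof}

\subsection{Progress in the tree implies the Morse property}

\begin{defn}[Ladder]
A \emph{ladder of length $p$} consists of elements $x_0,\dots,x_p$ and $y_0,\dots,y_p$ of $G$ such that $\pi(x_i)=\pi(y_i)$ for all $i$, and $\pi(x_0),\dots,\pi(x_p)$ are the consecutive edges of a geodesic in $T$. Its \emph{rungs} are the elements $c_i=x_i^{-1}y_i\in C$. Its \emph{cost} is
\[
\sum_{i=1}^p\big(d(x_{i-1},x_i)+d(y_{i-1},y_i)\big).
\]
A \emph{subladder} is obtained by restricting to an interval of indices.
\end{defn}

For a ladder, put $u_i=x_{i-1}^{-1}x_i$ and $v_i=y_{i-1}^{-1}y_i$. These pairs lie alternately in $A\setminus C$ and $B\setminus C$, and $c_i=u_i^{-1}c_{i-1}v_i$.

By Theorem \ref{intro:structure}(1), there are long ladders of linear cost all of whose rungs are arbitrarily long. The next lemma shows that this cannot happen if the rungs are at most linear in the length of the ladder. It is our substitute for the WPD property.

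\begin{lemma}\label{lem:ladder}
For every $R\geq1$ there is $r$ such that the following holds. If a ladder of length $p\geq r$ has cost at most $Rp$ and satisfies $\abs{c_0}\leq Rp$, then it has a rung with $\abs{c_i}\leq r$.
\end{lemma}

\begin{proof}
Fix $n_0\geq1$ with $2^{n_0}\geq R$. For $k\geq 1$ put $p_k=2^{k+1}-2$, so that $p_k>k$ and $p_{k+1}=2p_k+2$. Call a ladder \emph{$k$--good} if it has length $p_k$, its cost is at most $2^{k+2}R$, and all its rungs lie in $C_k$. We take $r>\ell_{n_0}$, and first find an $n_0$--good subladder of the given ladder.

Let $n$ be minimal with $2Rp\leq\ell_n$. Then $n>n_0$. Every rung has length at most $2Rp$, so it lies in $C_n$ by Lemma \ref{lem:ball}. Moreover $2Rp>\ell_{n-1}\geq4^{n+1}$ and $2R\leq2^{n+1}$, so $p>2^{n+1}>p_n$. Hence there are at least $p/(2p_n)$ non-overlapping subladders of length $p_n$. One of them has cost at most $2Rp_n\leq2^{n+2}R$, and so it is $n$--good.

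Now consider a $k$--good ladder with $k>n_0$. Its elements $u_i$ and $v_i$ have length at most $2^{k+2}R\leq4^{k+1}\leq\ell_{k-1}$. By Lemma \ref{lem:ball} they lie in $A_{k-1}$ or $B_{k-1}$. By Proposition \ref{prop:descent}, all rungs other than the first and the last lie in $C_{k-1}$. These rungs span a subladder of length $2p_{k-1}$, and the cheaper of its two halves is $(k-1)$--good. By induction, the given ladder has an $n_0$--good subladder.

It remains to show that only finitely many elements of $G$ occur as the first rung of an $n_0$--good ladder. For such a ladder, put $g=x_0^{-1}x_{p_{n_0}}$ and $g'=y_0^{-1}y_{p_{n_0}}$. Both have length at most $2^{n_0+2}R$, so there are finitely many possible pairs $(g,g')$. The first rung $c$ satisfies $c\in C_{n_0}$ and $g^{-1}cg'\in C$. If $\tilde c$ is another element with these two properties, then $g^{-1}c\tilde c^{-1}g\in C$. So $c\tilde c^{-1}\in C_{n_0}$ fixes $ge_0$. Since $d_T(e_0,ge_0)=p_{n_0}>n_0$, Proposition \ref{prop:fixed} gives $c=\tilde c$.

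Thus the pair $(g,g')$ determines $c$. We conclude by taking $r$ larger than the lengths of these finitely many elements.
\end{proof}

\begin{prop}\label{prop:backward}
Condition (2) of Definition \ref{def:detect} holds for $G\curvearrowright T$.
\end{prop}

\begin{proof}
After replacing the quasi-geodesic by a nearby one and enlarging the constants, we may assume that $\gamma$ is an edge path parametrized by arc length, and that both $\gamma$ and $\pi\circ\gamma$ are $Q$--quasi-geodesics. We verify the criterion of Lemma \ref{lem:recurrence}. It suffices to consider vertices $x,y$ of $\gamma$ and an edge path $\omega$ from $x$ to $y$ of length at most $K\Delta$, where $\Delta=d(x,y)$. We may also assume that $\Delta$ is large in terms of $K$ and $Q$, since otherwise the criterion holds trivially.

Choose a point of $\gamma$ between $x$ and $y$ at distance $\Delta/2$ from $x$. Let $\gamma'$ be the longest edge subpath of $\gamma$ all of whose points are within parameter distance $\Delta/6$ of it. Then $\gamma'$ lies between $x$ and $y$, its length is between $\Delta/3-2$ and $\Delta/3$, and all its points have distance at least $\Delta/3$ from $x$ and $y$.

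The image of the part of $\gamma$ between $x$ and $y$ stays within a distance depending only on $Q$ of the geodesic $[\pi(x),\pi(y)]$. So this geodesic and the geodesic joining the images of the endpoints of $\gamma'$ share consecutive edges $f_0,\dots,f_p$ with $p\geq\Delta/(4Q)$. Apply Lemma \ref{lem:crossing} to $\omega$ and to $\gamma'$, reversed if necessary. We obtain a ladder of length $p$ with $x_i\in\gamma'$ and $y_i\in\omega$.

The cost of this ladder is at most $(K+1)\Delta$. Also $d(x_0,y_0)\leq d(x_0,x)+d(x,y_0)\leq(K+1)\Delta$. So Lemma \ref{lem:ladder} applies with $R=4Q(K+1)$. It gives $d(\gamma',\omega)\leq r$, where $r$ depends only on $K$ and $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Choose $H$ to contain the given group. The group $G$ from Section \ref{subsec:induction} is finitely generated and torsion-free, contains $H$, and acts on the unbounded tree $T$ with one orbit of edges. Part (1) follows from Propositions \ref{prop:forward} and \ref{prop:backward}, and part (2) from Proposition \ref{prop:simple}.
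\end{proof}

\section{Stable subgroups and the Morse boundary}\label{sec:stable}

\begin{proof}[Proof of Theorem \ref{intro:stable}]
If $g$ is Morse, then $n\mapsto\pi(g^n)$ is a quasi-geodesic, so $g$ is loxodromic. If $g$ is loxodromic, then $n\mapsto g^n$ is a quasi-geodesic because $\pi$ is Lipschitz. Its image is a quasi-geodesic, so it is Morse.

$(1)\implies(2)$: Geodesics between elements of $K$ are uniformly Morse, so their images in $T$ are uniform quasi-geodesics. Since $K$ is undistorted, (2) follows.

$(2)\implies(1)$: Since $\pi$ is Lipschitz, $K$ is undistorted. The geodesics of a Cayley graph of $K$ are uniform quasi-geodesics both in $G$ and in $T$. Hence they are uniformly Morse, and so are the geodesics of $\Gamma$ with the same endpoints.

$(2)\iff(3)$: If (2) holds, then point stabilizers in $K$ are finite, and hence trivial since $G$ is torsion-free. Conversely, a finitely generated group acting freely on a simplicial tree acts properly and cocompactly on an invariant subtree. This gives (2).
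\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:boundary}]
The group $G$ is Morse detectable, and hence Morse local-to-global by \cite{RST}. Its Morse boundary $\partial_*G$ is therefore $\sigma$--compact \cite[Theorem 1.1]{AZ}. Large powers of two independent loxodromic elements generate a free group of rank two acting freely on $T$. This subgroup is stable by Theorem \ref{intro:stable}, so $\partial_*G$ contains a Cantor set \cite{CH}.

By Proposition \ref{prop:forward}, $\pi$ induces a map $\partial_*G\to\partial T$. The $M$--Morse rays from $1$ are sent to uniform quasi-geodesics. So if two of them fellow travel for a long time, their endpoints in $\partial T$ are close. The map is thus continuous on each Morse stratum, and hence on their direct limit $\partial_*G$.

The map is also injective. Suppose that two Morse rays from $1$ determine the same end of $T$. By Lemma \ref{lem:crossing} they contain unbounded sequences of vertices $x_i$ and $y_i$ with $\pi(x_i)=\pi(y_i)$. The geodesics $[x_i,y_i]$ are returning. They are uniformly Morse, being third sides of triangles with two uniformly Morse sides. By Lemma \ref{lem:closed} their lengths are bounded, so the rays are asymptotic.

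It follows that $\partial_*G$ is totally disconnected. Moreover, $G$ is not hyperbolic, since it contains $\Z^2$. Charney, Cordes and Sisto \cite{CCS} show that if the Morse boundary of a non-hyperbolic finitely generated group is totally disconnected, is $\sigma$--compact and contains a Cantor set, then it is an $\omega$--Cantor space. They also show that all $\omega$--Cantor spaces are homeomorphic, and their description of Morse boundaries of right-angled Artin groups shows that $\partial_*(\Z^2*\Z)$ is one of them.
\end{proof}

\end{document}
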